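\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Short Proofs That Asymmetric Threshold Quantizers Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the power-limited Gaussian channel whose output is reduced to one bit per sample. Koch and Lapidoth proved that a threshold quantizer with a three-point input is optimal at every signal-to-noise ratio, that optimal quantization costs nothing in capacity per unit-energy, and that flash signaling is needed to attain this limit. We give short, elementary proofs of all three theorems.

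The main simplification is that a threshold quantizer can imitate any other one-bit quantizer exactly, after a change of the input that does not increase its power. The capacity per unit-energy is obtained from its definition, with no coding theorem and no estimate of the Gaussian tail.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\IEEEPARstart{W}{e} consider a receiver that keeps a single bit of each output of a discrete-time Gaussian channel. If this bit is the sign, then at low signal-to-noise ratio (SNR) only a fraction $2/\pi$ of the capacity survives, a loss of about 2dB \cite{VO}. Koch and Lapidoth \cite{KL11,KL} discovered that the loss disappears when the threshold and the input may be asymmetric \cite[Th.~2]{KL}. They also showed that, at any SNR, a threshold and an input with at most three values are jointly optimal \cite[Th.~1]{KL}, and that only flash signaling recovers the 2dB \cite[Th.~3]{KL}. We reprove these theorems in full and keep their numbering. The three proofs are independent of each other, and each rests on one property of the Gaussian likelihood ratio.

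Theorem~1 has the longest proof in \cite{KL}. A peak constraint is introduced through Fano's Inequality, and the theorems of Prokhorov and Dubins yield a three-point input. The Krein--Milman Theorem and a count of zeros reduce the quantizer to an interval, and a perturbation analysis excludes bounded intervals. We know of no later proof; the structural results in \cite{KY,NN} assume a binary input.

We avoid optimizing the quantizer for a given input. Instead we change both at once, keeping the mutual information fixed. This costs no power because the Gaussian quantile of the channel law is a Lipschitz function of the input. That fact is known: it goes back to Bakry and Ledoux \cite{BL} and reappeared in the study of robust classifiers \cite{CRK,Sal,LSF}. We include the Neyman--Pearson proof of it, as used in \cite{CRK}. Its application to quantizer design appears to be new. The reduction to three points is the usual Carath\'eodory argument, cf.\ \cite{Wit,SDM}.

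For Theorem~2, the calculations in \cite{KL} are short, but the proof relies on Shannon's capacity formula, on Verd\'u's theory of capacity per unit cost \cite{V90} extended to a variable quantizer, and on a bound on the $Q$-function. We need none of these. We retain the pulse-position scheme of \cite[Sec.~IV]{KL}, which is related there to \cite{WJ}, and regard its quantizer as a likelihood-ratio test. The same test then gives both achievability and a strong converse. The techniques are classical \cite{Sh57,Wol,VH}, and testing a codeword against pure noise is the approach of \cite{V90,PPV}.

For Theorem~3, one application of Pinsker's Inequality replaces the extreme-point analysis, the truncation, and the Taylor expansions of \cite{KL}. We do not treat the results of \cite{KL} on peak constraints or fading.

Section~\ref{sec:model} fixes the notation and Section~\ref{sec:results} states the theorems. Section~\ref{sec:proof1} proves the result on capacity, Section~\ref{sec:proof2} proves those on capacity per unit-energy, and Section~\ref{sec:conclusion} summarizes.

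\section{Channel Model and Capacity}
\label{sec:model}
A one-bit quantizer is a Borel set $\D\subseteq\R$. The receiver observes
\begin{equation}
Y_k=\one\{X_k+Z_k\in\D\},
\end{equation}
where $X_k$ is the real input and the $Z_k$ are i.i.d.\ $\mathcal{N}(0,\sigma^2)$, independent of the inputs. A \emph{threshold quantizer} is a set $[\Upsilon,\infty)$. We write
\begin{equation*}
W_\D(x)\triangleq\Pr(x+Z\in\D)
\end{equation*}
for the channel law. With $H_b$ denoting binary entropy in nats, the mutual information $I(X;Y)$ equals
\begin{equation}
\label{eq:I}
I_\D(X)\triangleq H_b\bigl(\Ex[W_\D(X)]\bigr)-\Ex\bigl[H_b(W_\D(X))\bigr].
\end{equation}
It is concave in the distribution of $X$, and it is determined by the distribution of $W_\D(X)$. The capacities at power $P>0$ are
\begin{equation}
C(P,\D)=\sup_{\Ex[X^2]\le P}I_\D(X),\quad C(P)=\sup_\D C(P,\D).
\end{equation}

Let $\epsilon(M,E)$ be the infimum of the error probability for $M$ equiprobable messages when every codeword $x$ has energy $\|x\|^2\le E$. The infimum is over blocklengths, codebooks, quantizers, and decoders. The \emph{capacity per unit-energy} $\dot C(0)$ is the supremum of the numbers $R$ for which there are integers $M_E\ge e^{RE}$ with $\epsilon(M_E,E)\to0$ as $E\to\infty$.

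We denote the standard Gaussian density and distribution function by $\phi$ and $\Phi$, and we put $Q=1-\Phi$. Dividing the input, the noise, and $\D$ by $\sigma$, \emph{we take $\sigma=1$ in all proofs}. The likelihood ratio of an input $x\in\R^n$ to the zero input is then
\begin{equation}
L_x(y)\triangleq\exp\bigl(\langle x,y\rangle-\|x\|^2/2\bigr),\quad y\in\R^n.
\end{equation}
Thus, for a standard Gaussian vector $Z$ and a Borel set $\A$,
\begin{equation}
\label{eq:change}
\Pr(x+Z\in\A)=\Ex\bigl[L_x(Z)\one_\A(Z)\bigr].
\end{equation}

\section{Main Results}
\label{sec:results}

\subsection{Channel Capacity}
\begin{theorem}[Thresholds and Three Mass Points]
\label{thm:1}
Let $P>0$.
\begin{enumerate}
\item For each Borel set $\D$, some input with at most three values attains $C(P,\D)$.
\item Some quantizer $[\Upsilon,\infty)$ with $\Upsilon\ge0$ attains $C(P)$, together with an input that has mean zero, variance $P$, and at most three values.
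\item In every pair $(X,\D)$ that attains $C(P)$, the set $\D$ is a half-line up to a Lebesgue null set, and $X$ has mean zero and variance $P$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Given in Section~\ref{sec:proof1}.
\end{IEEEproof}
Parts 1) and 2) are \cite[Th.~1]{KL}. Part 3) is a by-product of our proof.

\subsection{Capacity Per Unit-Energy}
\begin{theorem}[No Power Loss]
\label{thm:2}
We have
\begin{equation}
\label{eq:main}
\dot C(0)=\frac{1}{2\sigma^2}.
\end{equation}
More precisely, for all $M\ge1$, $E>0$, and $\rho>0$, and with $S=E/\sigma^2$,
\begin{equation}
\label{eq:sandwich}
-\frac{e^{\rho S}}{M}\le\epsilon(M,E)-Q\Bigl(\bigl(\tfrac12-\rho\bigr)\sqrt S\Bigr)\le\frac{M}{e^{\rho S}}.
\end{equation}
A threshold quantizer achieves the upper bound, and the lower bound holds even without quantization.
\end{theorem}
\begin{IEEEproof}
Given in Section~\ref{sub:thm2}.
\end{IEEEproof}
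Equation \eqref{eq:main} is \cite[Th.~2]{KL}. The bounds \eqref{eq:sandwich} say somewhat more. If $\log M=S/2-b\sqrt S+o(\sqrt S)$, then the choices $\rho S=\log M\pm\log S$ give $\epsilon(M,E)\to Q(b)$. Hence one-bit quantization also preserves the second-order term that was found in \cite{PPV} for the unquantized channel.

In \cite[Sec.~II]{KL}, $\dot C(0)$ is identified with the slope of the capacity at zero. This form of the result can also be checked directly.

\begin{proposition}[Slope at Zero]
\label{prop:slope}
We have
\begin{equation*}
\lim_{P\downarrow0}\frac{C(P)}{P}=\sup_\D\,\liminf_{P\downarrow0}\frac{C(P,\D)}{P}=\frac1{2\sigma^2}.
\end{equation*}
\end{proposition}
\begin{IEEEproof}
Given in Section~\ref{sub:slope}.
\end{IEEEproof}

\begin{theorem}[Necessity of Flash Signaling]
\label{thm:3}
Let $X$ and $\D$ depend on $P$, with $\Ex[X^2]\le P$ and $I_\D(X)/P\to1/(2\sigma^2)$ as $P\downarrow0$. Then the inputs are flash signaling \cite[Def.~2]{V02}, that is,
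\begin{equation}
\label{eq:flash}
\lim_{P\downarrow0}\frac{\Ex[X^2\one\{X^2>\nu\}]}{P}=1\quad\text{for all }\nu>0.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Given in Section~\ref{sub:thm3}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:proof1}
The proof has three steps:
\begin{enumerate}
\item Every quantizer can be replaced by a threshold (Section~\ref{sub:imitate}).
\item For a fixed quantizer, a three-point input is optimal (Section~\ref{sub:three}).
\item A best threshold exists, and its input uses all the power (Section~\ref{sub:finish}).
\end{enumerate}

\subsection{A Threshold Imitates Every Quantizer}
\label{sub:imitate}
Call $\D$ \emph{trivial} if it or its complement is a null set. In that case $W_\D$ is constant and $I_\D=0$. Otherwise $0<W_\D<1$, and we define $T\colon\R\to\R$ by
\begin{equation}
\label{eq:T}
\Phi\bigl(T(x)\bigr)=W_\D(x).
\end{equation}
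The channel law of the quantizer $[0,\infty)$ is $\Phi$. So this quantizer responds to the input $T(x)$ exactly as $\D$ responds to $x$.

\begin{lemma}[cf.\ \cite{BL,CRK}]
\label{lem:lip}
For nontrivial $\D$ and $x\ne x'$,
\begin{equation*}
|T(x')-T(x)|\le|x'-x|.
\end{equation*}
The inequality is strict unless $\D$ is a half-line up to a null set.
\end{lemma}
\begin{IEEEproof}
Put $\delta=x'-x$, $\A=\D-x$, and
\begin{equation*}
\mathcal{H}=\{z\in\R\colon z\sgn\delta\ge-T(x)\}.
\end{equation*}
Both $\A$ and $\mathcal{H}$ have Gaussian measure $\Phi(T(x))$. Since $L_\delta(z)$ is strictly increasing in $z\sgn\delta$, we have $\mathcal{H}=\{L_\delta\ge c\}$ for some $c$. Hence $(\one_{\mathcal{H}}-\one_\A)(L_\delta-c)\ge0$ everywhere, and \eqref{eq:change} gives
\begin{align*}
0&\le\Ex\bigl[(\one_{\mathcal{H}}(Z)-\one_\A(Z))(L_\delta(Z)-c)\bigr]\\
&=\Pr(\delta+Z\in\mathcal{H})-\Pr(\delta+Z\in\A)\\
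&=\Phi\bigl(T(x)+|\delta|\bigr)-\Phi\bigl(T(x')\bigr).
\end{align*}
Thus $T(x')-T(x)\le|\delta|$. As $L_\delta=c$ at only one point, equality forces $\one_\A=\one_{\mathcal{H}}$ almost everywhere. Exchanging $x$ and $x'$ completes the proof.
\end{IEEEproof}

Write $J\triangleq I_{[0,\infty)}$. By \eqref{eq:I} and \eqref{eq:T}, we have $I_\D(X)=J(T(X))$. If $\Ex[X^2]\le P$ and $X'$ is an independent copy of $X$, then Lemma~\ref{lem:lip} shows that $T(X)$ is square-integrable and
\begin{align}
\Var T(X)&=\tfrac12\Ex\bigl[(T(X)-T(X'))^2\bigr]\nonumber\\
&\le\tfrac12\Ex\bigl[(X-X')^2\bigr]=\Var X\le\Ex[X^2]\le P.\label{eq:var}
\end{align}
Conversely, shifting the input and the threshold together gives
\begin{equation}
\label{eq:shift}
J(U)=I_{[\Upsilon,\infty)}\bigl(U-\Ex[U]\bigr),\quad\Upsilon=-\Ex[U],
\end{equation}
and the shifted input has power $\Var U$. Therefore
\begin{equation}
\label{eq:reduction}
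C(P)=\sup_{\Var U\le P}J(U).
\end{equation}
This already shows that threshold quantizers suffice.\footnote{The proof of Lemma~\ref{lem:lip} is unchanged if $\one_\D$ is replaced by a Borel function with values in $[0,1]$, so randomized quantizers are covered. The imitation also works code by code. Sending $T(x)-T(0)$ in place of each symbol $x$ and using the threshold $-T(0)$ preserves the error probability and increases the magnitude of no symbol.}

\subsection{Three Mass Points Suffice}
\label{sub:three}
\begin{lemma}
\label{lem:three}
Fix $\D$ and $b\ge0$. Call $X$ admissible if $\Ex[(X-s)^2]\le P$ for some $s\in[-b,b]$. Among admissible inputs, $I_\D$ is maximized by one with at most three values.
\end{lemma}
\begin{IEEEproof}
The function $W_\D$ is continuous, by Lemma~\ref{lem:lip} or because it is constant. Let $X$ be admissible. Rounding $X-s$ toward zero to the finite grid $\{j/k\colon j\in\mathbb{Z},\,|j|\le k^2\}$ gives admissible inputs $X_k\to X$, and $I_\D(X_k)\to I_\D(X)$ by bounded convergence. So the supremum may be taken over inputs with finitely many values.

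Suppose such an input has at least four values $x_i$, with masses $p_i>0$. The three linear equations
\begin{equation*}
\sum_i v_i=\sum_i v_iW_\D(x_i)=\sum_i v_i(x_i-s)^2=0
\end{equation*}
have a solution $v\ne0$. Replacing $p$ by $p+tv$ changes neither $\Ex[(X-s)^2]$ nor the first term of \eqref{eq:I}, so $I_\D$ is affine in $t$. Choose the sign of $v$ so that $I_\D$ is nondecreasing in $t$, and increase $t$ from zero until a mass vanishes. Repeating this leaves at most three values.

Now take a maximizing sequence of such inputs. Along a subsequence, $s$ and the three masses converge, and the three values converge in $[-\infty,\infty]$. Since $p_i(x_i-s)^2\le P$, a value that escapes to infinity has vanishing mass, so its contribution to both expectations in \eqref{eq:I} vanishes. The remaining limits define an admissible input, which attains the supremum by continuity.
\end{IEEEproof}
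The case $b=0$ is Part~1) of the theorem.

\subsection{The Optimal Threshold and Input}
\label{sub:finish}
If $V_a$ takes the values $\pm a$ equiprobably, then
\begin{equation}
\label{eq:antipodal}
J(V_a)=\log2-H_b\bigl(Q(a)\bigr).
\end{equation}
Taking $a=\sqrt P$ shows that $C(P)>0$.

If $\Var U\le P$ and $|\Ex[U]|>b$, then by Chebyshev's Inequality one of the two signs of $U+Z$ has probability at most $(P+1)/b^2$. Fix $b$ so large that this forces $J(U)\le H(Y)\le C(P)/2$. Such inputs can be discarded from \eqref{eq:reduction}. The others are admissible, with $s=\Ex[U]$, and every admissible input has variance at most $P$. Lemma~\ref{lem:three} with $\D=[0,\infty)$ therefore gives a maximizer $U^\star$ in \eqref{eq:reduction} with at most three values.

Every maximizer $U$ in \eqref{eq:reduction} has variance $P$. Indeed, $J(U)<\log2$ because $0<\Phi<1$, so \eqref{eq:antipodal} gives $J(V_a)>J(U)$ for some $a$. By concavity, mixing the distribution of $V_a$ into that of $U$ with any positive weight increases $J$. If $\Var U<P$, a small weight keeps the variance below $P$, a contradiction.

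Since $J(-U)=J(U)$, we may assume that $\Ex[U^\star]\le0$. Applying \eqref{eq:shift} to $U^\star$ proves Part~2).

Finally, let $(X,\D)$ attain $C(P)$. Then $\D$ is nontrivial and $T(X)$ is a maximizer in \eqref{eq:reduction}, so equality holds throughout \eqref{eq:var}. Thus $X$ has mean zero and variance $P$, and $|T(X)-T(X')|=|X-X'|$ almost surely. As $X\ne X'$ with positive probability, Lemma~\ref{lem:lip} yields Part~3).

\section{Proofs: Capacity Per Unit-Energy}
\label{sec:proof2}

\subsection{Proof of Theorem~\ref{thm:2}}
\label{sub:thm2}
\emph{Upper bound.} Put $\xi=\sqrt E$ and use the threshold quantizer
\begin{equation}
\label{eq:test}
\D=\bigl\{L_\xi\ge e^{\rho\xi^2}\bigr\}=\bigl[(\tfrac12+\rho)\xi,\infty\bigr).
\end{equation}
It satisfies
\begin{equation}
\label{eq:errors}
1-W_\D(\xi)=Q\bigl((\tfrac12-\rho)\xi\bigr),\qquad W_\D(0)\le e^{-\rho\xi^2},
\end{equation}
the latter by Markov's Inequality, since $\Ex[L_\xi(Z)]=1$. To convey message $m$, send $\xi$ in the $m$th of $M$ slots and zero in the others. The decoder declares the position of the first $1$. It can err only if the pulse produces $0$ or an empty slot produces $1$. The Union Bound and \eqref{eq:errors} give the upper bound in \eqref{eq:sandwich}.

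\emph{Lower bound.} Take any codewords $x_1,\ldots,x_M\in\R^n$ of energy at most $E$. Let $\A_m\subseteq\R^n$ be the set of unquantized outputs that the receiver maps to $m$, and let $\mathcal{B}_m=\{L_{x_m}\ge e^{\rho E}\}$. If $x_m=0$, then $\mathcal{B}_m$ is empty. Otherwise
\begin{align*}
\Pr(x_m+Z\in\mathcal{B}_m)&=Q\biggl(\frac{\rho E}{\|x_m\|}-\frac{\|x_m\|}{2}\biggr)\\
&\le Q\bigl((\rho-\tfrac12)\sqrt E\bigr).
\end{align*}
Applying \eqref{eq:change} to $\A_m\setminus\mathcal{B}_m$, we get in both cases
\begin{equation*}
\Pr(x_m+Z\in\A_m)\le Q\bigl((\rho-\tfrac12)\sqrt E\bigr)+e^{\rho E}\Pr(Z\in\A_m).
\end{equation*}
The sets $\A_m$ are disjoint, so the last term averages over $m$ to at most $e^{\rho E}/M$. Since $1-Q(u)=Q(-u)$, this is the lower bound in \eqref{eq:sandwich}.

\emph{Conclusion.} Given a positive $R\ne1/2$, choose $\rho$ strictly between $R$ and $1/2$ and let $E\to\infty$ in \eqref{eq:sandwich}. If $R<1/2$, then $\epsilon(\lceil e^{RE}\rceil,E)\to0$. If $R>1/2$, then $\epsilon(M_E,E)\to1$ whenever $M_E\ge e^{RE}$. This proves Theorem~\ref{thm:2}.

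\subsection{Proof of Proposition~\ref{prop:slope}}
\label{sub:slope}
Let $D(\cdot\|\cdot)$ denote relative entropy and put $d_\D(x)\triangleq D(P_{Y|X=x}\|P_{Y|X=0})$. As in \cite{V90},
\begin{equation}
\label{eq:golden}
I_\D(X)=\Ex[d_\D(X)]-D(P_Y\|P_{Y|X=0})\le\Ex[d_\D(X)].
\end{equation}
Data processing gives $d_\D(x)\le D(L_x\phi\|\phi)=x^2/2$, so $C(P)\le P/2$.

For the other direction, fix $0<\rho<1/2$ and $\xi>0$, and take $\D$ from \eqref{eq:test}. As in \cite{V90,KL}, let $X$ equal $\xi$ with probability $p=P/\xi^2$ and zero otherwise. Then
\begin{align*}
I_\D(X)&\ge p\,D(P_{Y|X=\xi}\|P_Y)\\
&\ge p\biggl(W_\D(\xi)\log\frac1{\Pr(Y=1)}-\log2\biggr).
\end{align*}
By \eqref{eq:errors}, $\Pr(Y=1)\le p+e^{-\rho\xi^2}$, and so
\begin{equation*}
\liminf_{P\downarrow0}\frac{C(P,\D)}{P}\ge\rho\,\Phi\bigl((\tfrac12-\rho)\xi\bigr)-\frac{\log2}{\xi^2}.
\end{equation*}
The right-hand side tends to $\rho$ as $\xi\to\infty$, and $\rho$ can be arbitrarily close to $1/2$. Since $C(P,\D)\le C(P)\le P/2$, the proposition follows.

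\subsection{Proof of Theorem~\ref{thm:3}}
\label{sub:thm3}
For small $P$ we have $I_\D(X)>0$, so $\D$ is nontrivial. Define the two-valued function
\begin{equation*}
\bar L_x\triangleq\frac{W_\D(x)}{W_\D(0)}\,\one_\D+\frac{1-W_\D(x)}{1-W_\D(0)}\,\one_{\R\setminus\D}.
\end{equation*}
Then $\bar L_x\phi$ is a probability density, and $d_\D(x)=\int L_x\phi\log\bar L_x$. Pinsker's Inequality \cite[Lemma~2.5]{Tsy} states that $D(f\|g)\ge\frac12(\int|f-g|)^2$ for probability densities $f$ and $g$. Thus
\begin{equation}
\label{eq:pinsker}
\frac{x^2}{2}-d_\D(x)=D(L_x\phi\|\bar L_x\phi)\ge\frac12\biggl(\int|L_x-\bar L_x|\phi\biggr)^2.
\end{equation}

Fix $\nu>0$ and put $a=e^{-\sqrt\nu-\nu/2}$. For $0<x^2\le\nu$, the function $L_x$ is monotone and satisfies $|L_x'|\ge a|x|$ on $[-1,1]$. The part of $[-1,1]$ on which it lies within $a|x|/4$ of a given constant therefore has length at most $1/2$. As $\bar L_x$ takes at most two values, we have $|L_x-\bar L_x|\ge a|x|/4$ on a subset of $[-1,1]$ of measure at least $1$. By \eqref{eq:pinsker},
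\begin{equation*}
d_\D(x)\le\bigl(\tfrac12-c\bigr)x^2,\quad x^2\le\nu,
\end{equation*}
where $c=a^2\phi(1)^2/32\in(0,\frac12)$ does not depend on $\D$.

Let $r\in[0,1]$ be the ratio in \eqref{eq:flash}. The inputs with $x^2\le\nu$ carry power at most $(1-r)P$, and $d_\D(x)\le x^2/2$ for all others. Hence \eqref{eq:golden} gives
\begin{equation*}
\frac{I_\D(X)}{P}\le\frac r2+\bigl(\tfrac12-c\bigr)(1-r)=\frac12-c\,(1-r).
\end{equation*}
The left-hand side tends to $1/2$, so $r\to1$. This proves Theorem~\ref{thm:3}.

\section{Summary and Conclusion}
\label{sec:conclusion}
We have derived the three theorems of Koch and Lapidoth from three properties of the likelihood ratio $L_x$. It is monotone, so a threshold can imitate any quantizer without extra power. When a large pulse $x$ is sent, its logarithm concentrates around $x^2/2$, so one comparison per sample achieves the unquantized capacity per unit-energy. For bounded $x$ it stays at distance of order $|x|$ from every two-valued function, so power spent on bounded inputs is partly wasted and flash signaling is necessary.

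\end{document}
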